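\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\DF}{DF}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PE}{\mathbb{P}(E)}
\newcommand{\oS}{\overline{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Extremal K\"ahler metrics on projectivised vector bundles\\
beyond the adiabatic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that \emph{every} K\"ahler class on a projectivised vector bundle
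$\PE\to M$ contains a constant scalar curvature K\"ahler metric, provided that
$K_M$ is pseudoeffective and all proper subvarieties of $\PE$ lie in fibres.
This is the generic situation for stable rank two bundles over K3 surfaces, and
it holds for the tangent bundle of a very general hyperk\"ahler manifold of
K3$^{[m]}$-type. Conversely, for a rank two bundle over a manifold with
$h^{1,1}=1$ and nef canonical class, we show that an extremal metric in any one
K\"ahler class forces $E$ to be a direct sum of stable bundles.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

We first recall what is known about extremal metrics on ruled manifolds, and
then state our results.

\subsection{Previous work}

Let $E\to M$ be a holomorphic vector bundle of rank $r\geq2$ over a compact
K\"ahler manifold, and let $\PE$ be its bundle of lines. Omitting pull-backs
from the notation, we put
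\[
\xi=c_1(\cO_{\PE}(1))+\tfrac1r c_1(E).
\]
Up to scale, every K\"ahler class on $\PE$ has the form $\xi+k[\omega_M]$, with
$\omega_M$ a K\"ahler form on $M$ and $k>0$.

Suppose that $\omega_M$ has constant scalar curvature (is cscK) and that $M$
has no holomorphic vector fields. For $k\gg0$, Hong \cite{Ho} found a
cscK-metric in this class when $E$ is slope-stable. Br\"onnle \cite{Br} found
an extremal metric when $E$ is a direct sum of stable bundles of different
slopes, and proposed to replace the fibre by a K\"ahler-Einstein co-adjoint
orbit. General fibrations were treated by Dervan and Sektnan \cite{DS}. Ross
and Thomas \cite{RT} showed that $\PE$ is K-unstable for $k\gg0$ if $E$ is
unstable, and Ortu and Sektnan \cite{OS} settled the case of simple semistable
bundles with locally free graded object. All these results concern the
\emph{adiabatic} range $k\gg0$.

Over a curve the picture is global. Work starting with Burns and de Bartolomeis
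\cite{BB} led to the following two statements, for which we refer to
\cite{ACGT2,AK}.
\begin{itemize}
\item[(I)] If $E$ is stable, then every K\"ahler class on $\PE$ contains a
cscK-metric.
\item[(II)] If some K\"ahler class on $\PE$ contains an extremal metric, then
$E$ is a direct sum of stable bundles.
\end{itemize}
The extremal classes of a direct sum are studied in \cite{JY,Ju}. Statement (I)
holds because stable bundles on curves are projectively flat, so that the
metric can be written down. Over a base of higher dimension, the results which
cover all K\"ahler classes also rely on flatness or on symmetry, as in
\cite{ACGT1}.

\subsection{The main results}

We ask what remains of (I) and (II) when $\dim M\geq2$ and $E$ is not
projectively flat. Outside the adiabatic range there is no approximate solution
to perturb, and (I) is in fact false for special bundles (Remark
\ref{rem:example}). We shall see that such a failure is always caused by
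subvarieties which do not lie in a fibre. For a fibre bundle $\pi:X\to M$,
consider the condition
\begin{equation}\tag{$*$}\label{star}
\text{every irreducible analytic subset $W\subsetneq X$ is contained in a
fibre of $\pi$.}
\end{equation}

\begin{theorem}\label{thm:main}
Let $M$ be a compact K\"ahler manifold of dimension at least two with
pseudoeffective canonical class. Let $X\to M$ be a holomorphic fibre bundle
whose fibre is a flag manifold $Z$ and whose structure group is $\Aut^0(Z)$.
If \eqref{star} holds, then every K\"ahler class on $X$ which restricts to a
multiple of $c_1(Z)$ on the fibres contains a cscK-metric. In particular, for
$Z=\PP^{r-1}$ every K\"ahler class on $X$ contains a cscK-metric.
\end{theorem}

Condition \eqref{star} forces $M$ to be non-algebraic. It is nevertheless the
generic situation in the following families. Let $\omega_M$ be a Ricci-flat
K\"ahler form on a K3 surface $M$, and let $E$ be stable with respect to
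$[\omega_M]$. The Hermitian-Einstein-connection induces an anti-self-dual
connection on $\PE$. Hence for each K\"ahler structure $(M_\zeta,\omega_\zeta)$,
$\zeta\in S^2$, of the twistor family it defines a holomorphic
$\PP^{r-1}$-bundle $X_\zeta\to M_\zeta$. These are deformations of $\PE$.

\begin{theorem}\label{thm:K3}\
\begin{enumerate}
\item Let $E$ be a stable bundle over any K3 surface. Assume that the holonomy
of its Hermitian-Einstein-connection is transitive on the fibres of $\PE$; this
is automatic for $r=2$. Then, for all but countably many $\zeta$, every
K\"ahler class on $X_\zeta$ contains a cscK-metric. For these $\zeta$ and for
$k>0$, the class $\xi+k[\omega_\zeta]$ contains a cscK-metric if and only if
its volume is positive, i.e.
\begin{equation}\label{eq:threshold}
k^2[\omega_M]^2>\frac{2rc_2(E)-(r-1)c_1(E)^2}{r^2(r+1)}.
\end{equation}
If $k$ is confined to a compact subset of this range, existence holds on a
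dense open set of $\zeta$, which contains values for which $X_\zeta$ is
projective.
\item If $M$ is a very general deformation of the Hilbert scheme of $m$ points
on a K3 surface, then every K\"ahler class on $\PP(TM)$ contains a cscK-metric.
\end{enumerate}
\end{theorem}

The next theorem extends (II). It shows that in rank two the hypotheses of Hong
and Br\"onnle are necessary whatever the K\"ahler class. It applies, for
instance, to projective hypersurfaces of dimension at least three with nef
canonical class.

\begin{theorem}\label{thm:converse}
Let $M$ be a compact K\"ahler manifold with nef canonical class and no non-zero
holomorphic vector fields. Assume that either $h^{1,1}(M)=1$, or every line
bundle on $M$ has zero real first Chern class. For a holomorphic vector bundle
$E\to M$ of rank two, the following are equivalent.
\begin{enumerate}
\item Some K\"ahler class on $\PE$ contains an extremal metric.
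\item For each K\"ahler class $[\omega_M]$, the class $\xi+k[\omega_M]$
contains an extremal metric for $k\gg0$.
\item $E$ is stable or a direct sum of line bundles.
\end{enumerate}
\end{theorem}

Over a very general K3 surface, the rank two theory is thus as complete as over
a curve.

\begin{corollary}\label{cor:K3}
Let $E$ be a rank two bundle over a K3 surface with trivial Picard group. If
$E$ is polystable, every K\"ahler class on $\PE$ contains a cscK-metric.
Otherwise no K\"ahler class on $\PE$ contains an extremal metric.
\end{corollary}

The proof of Theorem \ref{thm:main} rests on a cut-and-paste argument for
degenerations. By \eqref{star}, a degeneration of $X$ is concentrated along
finitely many fibres. Near these fibres, $X$ looks like the product $T\times Z$
with an abelian variety, which has an obvious cscK-metric. We show that the
only global quantity entering the comparison of the two manifolds is the
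average scalar curvature (Section \ref{sec:stab}), and that it differs in the
favourable direction (Section \ref{sec:average}). The metric is then provided
by the existence theory of Chen and Cheng \cite{CC}, in the valuative form due
to Li, Boucksom--Jonsson and Mesquita-Piccione--Witt Nystr\"om. Theorem
\ref{thm:converse} is proved independently in Section \ref{sec:converse}.

\section{Preliminaries and background material}

\subsection{Background on the valuative criterion}

References for this subsection are \cite{BJ1,BJ2} in the projective case and
\cite{MP,MW} in the K\"ahler case. Let $Y$ be a compact K\"ahler manifold of
dimension $N$ with a K\"ahler class $L$. We write
\[
V=L^N,\qquad \oS(Y,L)=-N\,\frac{K_Y\cdot L^{N-1}}{L^N}.
\]

Let $\mathfrak b$ be a $\mathbb C^*$-invariant coherent ideal on
$Y\times\PP^1$ whose zero set is a proper subset of $Y\times\{0\}$, and let $m$
be a positive integer. Choose an equivariant log resolution
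$\mathcal Y\to Y\times\PP^1$ which is an isomorphism outside the zero set, and
write $\mathfrak b\cdot\cO_{\mathcal Y}=\cO_{\mathcal Y}(mD)$. A component $F$
of the central fibre $\mathcal Y_0=\sum b_FF$ defines a divisorial valuation
$v_F$ on $Y$. The strict transform of $Y\times\{0\}$ defines the trivial
valuation $v_0$.

The \emph{model function} $f=\frac1m\log|\mathfrak b|$ is a continuous function
on the non-Archimedean analytification of $Y$. Its value at $v_F$ is the
coefficient of $F$ in $D_f:=D$, divided by $b_F$. Thus $f\leq0=f(v_0)$.
Products and sums of ideals correspond to sums and maxima of functions.

We call $f$ \emph{$L$-positive} if $L+D_f$ is K\"ahler relative to $\PP^1$ for
some choice of $\mathcal Y$. These are the non-Archimedean K\"ahler potentials
with rational coefficients and supremum zero. Put
\[
\cE_L(f)=\frac{(L+D_f)^{N+1}}{(N+1)V},\qquad
\MA_L(f)=\frac1V\sum_F b_F\,\big((L+D_f)^N\cdot F\big)\,\delta_{v_F}.
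\]
On a common resolution, any two model functions satisfy
\begin{equation}\label{eq:tele}
(L+D_g)^{N+1}-(L+D_f)^{N+1}
=\sum_{i=0}^N(D_g-D_f)\cdot(L+D_g)^i\cdot(L+D_f)^{N-i}.
\end{equation}

\begin{definition}
A \emph{divisorial measure} is a probability measure $\mu$ supported on
finitely many divisorial valuations, $v_0$ being allowed. Its energy and its
$\beta$-invariant are
\[
\|\mu\|_L=\sup_{f\ L\text{-positive}}\Big(\cE_L(f)-\int f\,d\mu\Big),\qquad
\beta_L(\mu)=\int A_Y\,d\mu
+\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\|\mu\|_{L+\varepsilon K_Y},
\]
where $A_Y$ is the log discrepancy. The derivative exists by \cite{BJ2,MW}.
\end{definition}

We shall use two theorems. The first extends results of \cite{Li,BJ1,BJ2} to
K\"ahler manifolds.

\begin{theorem}[Mesquita-Piccione--Witt Nystr\"om \cite{MW}]\label{thm:MW}\
\begin{enumerate}
\item If there is $\delta>0$ with $\beta_L(\mu)\geq\delta\|\mu\|_L$ for all
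divisorial measures $\mu$, then $L$ contains a cscK-metric.
\item For each divisorial measure $\mu$ there is a net of $L$-positive
functions $f_j$ such that $\MA_L(f_j)\to\mu$ weakly, and
\begin{equation}\label{eq:net}
\cE_L(f_j)-\int f_j\,d\mu\to\|\mu\|_L,\qquad
\cE_L(f_j)-\int f_j\MA_L(f_j)\to\|\mu\|_L.
\end{equation}
\end{enumerate}
\end{theorem}

Part 1 is \cite[Theorem A]{MW} combined with the valuative criterion proved
there. Part 2 is the form in which we need the non-Archimedean Calabi-Yau
theorem \cite[Theorem B]{MW}, which says that $\MA_L$ is a homeomorphism for
the strong topologies. One takes K\"ahler potentials decreasing to the solution
of $\MA_L(f)=\mu$, normalises them, and perturbs their coefficients to rational
ones.

\begin{theorem}[Boucksom--Jonsson \cite{BJ3}]\label{thm:BJ}
If $L$ is the class of an ample line bundle and contains a cscK-metric, then
$\beta_L(\mu)\geq0$ for all divisorial measures $\mu$.
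\end{theorem}

No assumption on automorphisms is made in Theorem \ref{thm:BJ}. We also recall
two standard facts.
\begin{itemize}
\item[(F1)] For a divisorial valuation $v$, the values $f(v)$ are bounded as
$f$ ranges over the $L$-positive functions. The bound is locally uniform in
$L$, since $L$-positive functions remain positive when a K\"ahler class is
added to $L$.
\item[(F2)] Suppose that $Y$ is projective and $L$ is a real ample class. Call
$f$ \emph{nef} if $L+D_f$ has non-negative degree on all curves in
$\mathcal Y_0$. Then the supremum defining $\|\mu\|_L$ may be taken over nef
functions. On these $\cE_L$ is concave, and
$\cE_L(g)\leq\cE_L(f)+\int(g-f)\MA_L(f)$.
\end{itemize}

\begin{lemma}\label{lem:mass}
Let $\mu$ be a divisorial measure, $0<s\leq1$, and
$\mu_s=s\mu+(1-s)\delta_{v_0}$. Then
\[
\|\mu\|_L\geq\frac1s\Big(1+\frac{1-s}{N}\Big)\|\mu_s\|_L .
\]
\end{lemma}

\begin{proof}
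Let $f_j$ be a net as in Theorem \ref{thm:MW} for $\mu_s$, and put
$I_j=-\int f_j\,d\mu_s$. By \eqref{eq:net} we have
$-\int f_j\MA_L(f_j)=I_j+o(1)$. Apply \eqref{eq:tele} with $g=f_j$ and $f=0$.
All terms on the right are non-positive, and keeping only the last one gives
$\cE_L(f_j)\leq-I_j/(N+1)+o(1)$. Hence
$I_j\geq\frac{N+1}{N}\|\mu_s\|_L+o(1)$. Since $f_j(v_0)=0$,
\[
\|\mu\|_L\geq\cE_L(f_j)+\frac{I_j}{s}
=\|\mu_s\|_L+\frac{1-s}{s}I_j+o(1),
\]
and the claim follows.
\end{proof}

\subsection{Preparatory material}

Let $\pi:X\to M$ be a bundle of flag manifolds with structure group
$G=\Aut^0(Z)$, which is semisimple. We write $n=\dim M$, $d=\dim Z$, $N=n+d$
and $H=c_1(T_{X/M})$. For $X=\PE$ we have $H=r\xi$.

A reduction to a maximal compact subgroup of $G$ determines a Chern connection
$\nabla$. With respect to the vertical-horizontal splitting of two-forms, $H$
is represented by
\begin{equation}\label{eq:coupling}
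\omega_Z\oplus0\oplus\langle\Phi,F^\nabla\rangle ,
\end{equation}
where $\omega_Z\in c_1(Z)$ is the K\"ahler-Einstein form and $\Phi$ is its
moment map, suitably scaled (see \cite[Proposition 2.1 and Remark 2.3]{FP}).
As $\Phi$ has mean value zero, $\pi_*H^{d+1}=0$. Therefore
\begin{equation}\label{eq:push}
\pi_*(H+\alpha)^{d+1}=(d+1)\,c_1(Z)^d\,\alpha
\qquad\text{for }\alpha\in H^{1,1}(M,\mathbb R).
\end{equation}
The classes in Theorem \ref{thm:main} have the form $H+\alpha$ after rescaling.
The fibre integral of the $(d+1)$-st power of a K\"ahler form is a K\"ahler
form, so $\alpha$ is K\"ahler whenever $H+\alpha$ is.

We shall verify \eqref{star} by an argument familiar from Verbitsky's work
\cite{V1}; see also \cite{AH}.

\begin{lemma}\label{lem:star}
Suppose that $M$ has no proper subvarieties of positive dimension, and that all
line bundles on $M$ have degree zero with respect to a K\"ahler form
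$\omega_M$. If $\nabla$ is Hermitian-Einstein with respect to $\omega_M$ and
its holonomy is transitive on $Z$, then \eqref{star} holds.
\end{lemma}

\begin{proof}
An irreducible subvariety $W\subsetneq X$ not contained in a fibre maps onto
$M$. For $m\gg0$ the sheaf
$\mathcal F=\pi_*(\mathcal I_W\otimes K_{X/M}^{-m})$ generates
$\mathcal I_W\otimes K_{X/M}^{-m}$. It is a subsheaf of the Hermitian-Einstein
bundle $\pi_*K_{X/M}^{-m}$, and it is saturated because $W$ dominates $M$. Both
sheaves have degree zero, so $\mathcal F$ is a parallel subbundle
\cite[Section V.8]{Ko}. The common zero set of $\mathcal F_x$ is
$W\cap\pi^{-1}(x)$, which is therefore invariant under the holonomy. For
general $x$ it is a non-empty proper subset of the fibre, a contradiction.
\end{proof}

\subsection{Future extensions}

Three questions are not answered here. We do not determine the cscK classes on
$\PE$ over a \emph{given} projective base. We do not treat extremal, non-csc
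metrics in arbitrary classes, for which our method would need an equivariant
form of Theorem \ref{thm:MW}. Finally, we make no claim about (II) in higher
rank.

\section{The average scalar curvature}\label{sec:average}

From now until Section \ref{sec:converse}, $X\to M$ is as in Theorem
\ref{thm:main}. The fibre has $\oS(Z,c_1(Z))=d$, and we compare this number
with the average scalar curvature of $X$.

We use two theorems of Demailly and P\u{a}un \cite{DP} on a compact K\"ahler
manifold. First, the K\"ahler cone is a connected component of the set of
$(1,1)$-classes having positive volume on every irreducible subvariety.
Secondly, a nef class of positive volume is big.

\begin{proposition}\label{prop:average}
Let $L=H+\alpha$ be a K\"ahler class on $X$. Then $\oS(X,L)\leq d$. If equality
holds, then $L$ contains a cscK-metric.
\end{proposition}

\begin{proof}
Define a polynomial $p(y)=\alpha^ny^n+\dots$ by
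$(H+y\alpha)^N=\binom Nn c_1(Z)^d\,p(y)$. Since $K_X=K_M-H$,
\begin{equation}\label{eq:average}
\oS(X,L)=d-\frac{p'(1)-np(1)}{p(1)}-N\,\frac{K_M\cdot L^{N-1}}{L^N}.
\end{equation}
As $K_M$ is pseudoeffective, $K_M\cdot L^{N-1}\geq0$, with equality only if
$c_1(M)=0$.

{\bf Step 1.} We show that $p'(1)\geq np(1)$. Let $\widetilde M$ be the blow-up
of $M$ at a point, and let $\widetilde X$ be the pull-back of $X$. We denote
both exceptional divisors by $B$; in $\widetilde X$ it is $\PP^{n-1}\times Z$.
For all $y$ and $\varepsilon$,
\begin{equation}\label{eq:blowvol}
\big(H+y(\alpha-\varepsilon B)\big)^N
=\binom Nn c_1(Z)^d\,\big(p(y)-\varepsilon^ny^n\big).
\end{equation}
By \eqref{star}, a proper subvariety of $\widetilde X$ lies in a fibre or in
$B$, and $L-\varepsilon B$ is ample there for all $\varepsilon>0$. This class
is K\"ahler for small $\varepsilon>0$. By \cite{DP} it stays K\"ahler as long
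as its volume is positive, i.e.\ for $\varepsilon<\varepsilon_0:=p(1)^{1/n}$.
By \eqref{eq:push}, the class $\alpha-\varepsilon B$ is then K\"ahler on
$\widetilde M$. So $\alpha_0=\alpha-\varepsilon_0B$ and $P=H+\alpha_0$ are nef.
Differentiating \eqref{eq:blowvol} in $y$ at $y=1$ gives
\begin{equation}\label{eq:nefprod}
\binom Nn c_1(Z)^d\,\big(p'(1)-np(1)\big)=N\,\alpha_0\cdot P^{N-1}\geq0 .
\end{equation}
Hence $\oS(X,L)\leq d$. Applying the same argument to the K\"ahler classes
$H+y\alpha$, $y\geq1$, shows that $p(y)/y^n$ is non-decreasing on $[1,\infty)$.

{\bf Step 2.} Suppose that equality holds. Then $c_1(M)=0$ and
$\alpha_0\cdot P^{N-1}=0$. If $\alpha_0^n>0$, then $\alpha_0$ is big, so
$\alpha_0-\delta B$ is pseudoeffective for some $\delta>0$. This gives the
contradiction $\alpha_0\cdot P^{N-1}\geq\delta B\cdot P^{N-1}>0$. Thus
$\alpha_0^n=\alpha^n-p(1)=0$. Since $p(y)/y^n$ increases to the limit
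$\alpha^n$, it is constant. In particular $H^{d+2}\cdot\alpha^{n-2}=0$.

The principal $G$-bundle underlying $X$ has no meromorphic reduction to a
proper parabolic subgroup. Indeed, the fixed locus in $Z$ of the unipotent
radical would sweep out a subvariety violating \eqref{star}. So this bundle is
stable, and it carries a Hermitian-Einstein-connection $\nabla$ with respect to
the Ricci-flat form $\omega_M\in\alpha$ \cite{UY,AB}. As $G$ is semisimple,
$F^\nabla$ is primitive. By \eqref{eq:coupling} and the Hodge-Riemann
relations, $H^{d+2}\cdot\alpha^{n-2}$ is a negative multiple of
$\int_X|\langle\Phi,F^\nabla\rangle|^2\,\omega_Z^d\wedge\omega_M^n$. Hence
$F^\nabla=0$, and the local product $\omega_Z+\omega_M$ is a cscK-metric in
$L$.
\end{proof}

\section{The stability estimate}\label{sec:stab}

The aim of this section is the following inequality.

\begin{theorem}\label{thm:estimate}
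Let $L=H+\alpha$ be a K\"ahler class on $X$ with $\oS(X,L)<d$. Then for every
divisorial measure $\mu$,
\[
\beta_L(\mu)\geq\frac{d-\oS(X,L)}{N}\,\|\mu\|_L .
\]
\end{theorem}

\subsection{The local model}

Fix an abelian variety $T$ of dimension $n$ with a very ample class $A$, and
put $X'=T\times Z$. Given a positive integer $k$, we associate to a K\"ahler
class $L$ on $X$ the real ample class
\[
L'=L|_Z+kA
\]
on $X'$, and we write $V'=(L')^N$.

\begin{definition}
A model function $f$ on $X$ or $X'$ is \emph{supported over} a finite subset
$\Sigma$ of the base if the zero set of its ideal lies over $\Sigma$. It is
\emph{fibrewise nef} if $L+D_f$ (respectively $L'+D_f$) has non-negative degree
on those curves of the central fibre which map to a point of the base.
\end{definition}

By \eqref{star}, \emph{every} model function on $X$ is supported over a finite
set, and every non-trivial divisorial valuation is centred in a fibre. This is
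the only use of \eqref{star} in the proof of Theorem \ref{thm:estimate}.

Given a finite set $\Sigma\subset M$, we trivialise $X$ over disjoint small
balls around its points, and identify these with disjoint balls in $T$. The
image of $\Sigma$ is again called $\Sigma$. This identifies the ideals, and
hence the model functions, supported over $\Sigma$ on $X$ and on $X'$, together
with their resolutions. It also identifies the divisorial valuations centred
over $\Sigma$, and it preserves their log discrepancies.

Over the balls, both $L$ and $L'$ are the pull-back of $L|_Z$. So fibrewise
nefness is preserved, and so is any intersection number in which one factor is
a divisor lying over $\Sigma$. In particular, by \eqref{eq:tele},
\begin{equation}\label{eq:localE}
V\cE_L(f)=V'\cE_{L'}(f)\qquad\text{if $f$ is supported over $\Sigma$.}
\end{equation}

Let $\psi_\Sigma$ be the model function, with $m=1$, of the ideal of
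$\pi^{-1}(\Sigma)\times\{0\}$. It is negative at all valuations centred over
$\Sigma$. For every positive integer $c$, the function $c\psi_\Sigma$ is
fibrewise nef. Every $f$ supported over $\Sigma$ satisfies
$f\geq c\psi_\Sigma$ for some $c$.

\begin{lemma}[Patching]\label{lem:patch}\
\begin{enumerate}
\item Fibrewise nef functions are closed under rational convex combinations and
under maxima. The same holds for nef functions on $X'$.
\item Let $f\leq g$. If both are nef on $X'$, or both are fibrewise nef and
supported over finite sets, then $\cE(f)\leq\cE(g)$.
\item Let $f\geq c\psi_\Sigma$ be fibrewise nef and supported over $\Sigma$. If
$k\geq c|\Sigma|$, then $f$ is nef on $X'$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Convex combinations are clear. For $h=\max(f,g)$, we have on a common
resolution $D_h=D_f+F_1=D_g+F_2$, where $F_1,F_2$ are effective with disjoint
supports. An irreducible curve $\Gamma$ is not contained in one of them, say
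$F_1$. Then $(L+D_h)\cdot\Gamma\geq(L+D_f)\cdot\Gamma$.

2. In both cases $D_g-D_f$ is effective, and its components are projective
varieties on which the two classes are nef. Now use \eqref{eq:tele}.

3. Since $A$ is very ample, the ideal of $\Sigma\subset T$ twisted by
$|\Sigma|A$ is globally generated. Hence $c\psi_\Sigma$ is nef on $X'$. Let
$\Gamma$ be an irreducible curve in the central fibre. If it lies over
$\Sigma$, then $(L'+D_f)\cdot\Gamma\geq0$ by assumption. Otherwise it is not
contained in the effective divisor $D_f-cD_{\psi_\Sigma}$, and
$(L'+D_f)\cdot\Gamma\geq(L'+cD_{\psi_\Sigma})\cdot\Gamma\geq0$.
\end{proof}

\subsection{Comparing the energies}

Let $\mu$ be a divisorial measure on $X$, and let $\sigma$ be the restriction
of $V\mu$ to the non-trivial valuations. These are centred over a finite set
$\Sigma$, so we can regard $\sigma$ as a measure on $X'$. If $V'\geq V$, there
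is a unique divisorial measure $\mu'$ on $X'$ whose non-trivial part is
$\sigma/V'$.

\begin{proposition}\label{prop:locality}
Fix a compact set of K\"ahler classes on $X$, and a finite set $\mathcal V$ of
non-trivial divisorial valuations. For all sufficiently large $k$, every class
$L$ in this set and every divisorial measure $\mu$ supported on
$\mathcal V\cup\{v_0\}$ satisfy
\[
V\|\mu\|_L=V'\|\mu'\|_{L'}.
\]
\end{proposition}

\begin{proof}
Let $\Sigma$ be the set of points over which the valuations in $\mathcal V$ are
centred. By (F1) there is $R>0$ such that all $L$-positive functions are at
least $-R$ on $\mathcal V$, for all $L$ under consideration. Choose $c$ with
$c\psi_\Sigma\leq-2R$ on $\mathcal V$. Let $k\geq c|\Sigma|$ be so large that
$V'\geq V$ for all these $L$. Put
\[
\Psi(f)=V\cE_L(f)-\int f\,d\sigma,\qquad
\Psi'(f)=V'\cE_{L'}(f)-\int f\,d\sigma
\]
for model functions on $X$ and $X'$, respectively. The two sides of the claimed
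identity are the suprema of $\Psi$ and $\Psi'$ over positive functions. By
\eqref{eq:localE}, $\Psi=\Psi'$ on functions supported over $\Sigma$. Let $f_j$
be a net for $\mu$ as in Theorem \ref{thm:MW}.

{\bf Step 1.} We claim that
\begin{equation}\label{eq:step1}
\Psi(g)\leq V\|\mu\|_L\qquad\text{for every fibrewise nef $g$ on $X$.}
\end{equation}
For fixed $j$, the functions $g$ and $f_j$ are fibrewise nef and supported over
a common finite set. By Lemma \ref{lem:patch}, both become nef on $X'$ for an
auxiliary polarisation, which may depend on $g$ and $j$. There (F2) gives
\[
\frac{(L+D_g)^{N+1}-(L+D_{f_j})^{N+1}}{N+1}
\leq(D_g-D_{f_j})\cdot(L+D_{f_j})^N .
\]
These intersection numbers are the same on $X$ and $X'$, so the inequality
holds on $X$. It reads
\[
\cE_L(g)-\int g\MA_L(f_j)\leq\cE_L(f_j)-\int f_j\MA_L(f_j).
\]
As $g$ is continuous, passing to the limit gives \eqref{eq:step1}.

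{\bf Step 2.} Put $\tilde f_j=\max(f_j,c\psi_\Sigma)$. This function is
supported over $\Sigma$ and agrees with $f_j$ on $\mathcal V$. By Lemma
\ref{lem:patch} it is nef on $X'$, and
$\Psi'(\tilde f_j)=\Psi(\tilde f_j)\geq\Psi(f_j)$. Together with
\eqref{eq:net} and \eqref{eq:step1}, this shows that
\[
\Psi'(\tilde f_j)\to V\|\mu\|_L .
\]
In particular $V'\|\mu'\|_{L'}\geq V\|\mu\|_L$.

{\bf Step 3.} Let $g$ be any $L'$-positive function on $X'$; it need not be
supported over a finite set. Choose a rational $\tau\in(0,1)$ with
$\tau g\geq-R$ on $\mathcal V$. Then $g_j=(1-\tau)\tilde f_j+\tau g$ is nef and
at least $-2R$ on $\mathcal V$. So $\tilde g_j=\max(g_j,c\psi_\Sigma)$ is nef,
agrees with $g_j$ on $\mathcal V$, and is supported over $\Sigma$. We may
therefore regard it as a fibrewise nef function on $X$. By concavity, Lemma
\ref{lem:patch} and \eqref{eq:step1},
\[
(1-\tau)\Psi'(\tilde f_j)+\tau\Psi'(g)\leq\Psi'(g_j)\leq\Psi'(\tilde g_j)
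=\Psi(\tilde g_j)\leq V\|\mu\|_L .
\]
In the limit we get $\Psi'(g)\leq V\|\mu\|_L$. Hence
$V'\|\mu'\|_{L'}\leq V\|\mu\|_L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:estimate}]
Fix $\mu$, and put $L_\varepsilon=L+\varepsilon K_X$. Choose $k$ so that
Proposition \ref{prop:locality} applies to the support of $\mu$ and to all
$L_\varepsilon$ with $\varepsilon\geq0$ small. Since $K_T=0$, the class
associated to $L_\varepsilon$ is $L'_\varepsilon=L'+\varepsilon K_{X'}$. The
volumes satisfy
\[
V_\varepsilon/V=1-\oS(X,L)\varepsilon+O(\varepsilon^2),\qquad
V'_\varepsilon/V'=(1-\varepsilon)^d .
\]
For small $\varepsilon\geq0$ their ratio
\[
s=\frac{V'_\varepsilon/V'}{V_\varepsilon/V}
=1-\big(d-\oS(X,L)\big)\varepsilon+O(\varepsilon^2)
\]
lies in $(0,1]$.

Let $\mu'$ be the measure on $X'$ associated to $(L,\mu)$. Since
$sV_\varepsilon/V'_\varepsilon=V/V'$, the measure associated to
$(L_\varepsilon,\mu_s)$ is again $\mu'$. Thus Proposition \ref{prop:locality}
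gives
$s^{-1}\|\mu_s\|_{L_\varepsilon}=(V'/V)\|\mu'\|_{L'_\varepsilon}$. By Lemma
\ref{lem:mass},
\[
\|\mu\|_{L_\varepsilon}\geq
\Big(1+\frac{1-s}{N}\Big)\frac{V'}{V}\,\|\mu'\|_{L'_\varepsilon},
\]
with equality at $\varepsilon=0$. We differentiate at $\varepsilon=0$ and add
the identity $\int A_X\,d\mu=(V'/V)\int A_{X'}\,d\mu'$. The result is
\[
\beta_L(\mu)\geq\frac{V'}{V}\,\beta_{L'}(\mu')
+\frac{d-\oS(X,L)}{N}\,\|\mu\|_L .
\]
The integral class $L'=c_1(Z)+kA$ contains the product of a K\"ahler-Einstein
metric and a flat metric. So $\beta_{L'}(\mu')\geq0$ by Theorem \ref{thm:BJ}.
\end{proof}

\subsection{Applying the valuative criterion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Rescale the class to $L=H+\alpha$. By Proposition \ref{prop:average} we may
assume $\oS(X,L)<d$. Then Theorems \ref{thm:estimate} and \ref{thm:MW} give a
cscK-metric in $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K3}]
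1. For $r=2$, the holonomy on $\PE$ is a connected subgroup of $SO(3)$, because
$M$ is simply connected. If it were not transitive it would fix a point, and
$E$ would have a parallel line subbundle. This contradicts stability.

A class in $H^2(M,\mathbb Z)$ which is not orthogonal to all the
$[\omega_\zeta]$ is of type $(1,1)$ for exactly two values of $\zeta$. So for
$\zeta$ outside a countable set, every line bundle on $M_\zeta$ has degree
zero. In particular $M_\zeta$ contains no curves. An anti-self-dual connection
is Hermitian-Einstein for every $\zeta$, so Lemma \ref{lem:star} and Theorem
\ref{thm:main} apply to $X_\zeta$. Moreover,
\[
(\xi+k[\omega_\zeta])^{r+1}=\binom{r+1}{2}k^2[\omega_M]^2
-\frac{2rc_2(E)-(r-1)c_1(E)^2}{2r}.
\]
The class is K\"ahler for $k\gg0$ and ample on the fibres for all $k$. By
\eqref{star} and \cite{DP}, for $k>0$ it is K\"ahler exactly in the range
\eqref{eq:threshold}.

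For these $\zeta$, a non-zero holomorphic vector field on $X_\zeta$ would be
vertical, and its zero set would violate \eqref{star}. So the cscK-metrics
persist under small deformations of the complex structure and of the class
\cite{LS}. For $k$ in a compact set this gives existence on a dense open set of
$\zeta$. Finally, a rational class close to $[\omega_\zeta]$ has positive
square and is of type $(1,1)$ for some $\zeta'$ close to $\zeta$. Then
$M_{\zeta'}$, and hence $X_{\zeta'}$, is projective.

2. Such an $M$ has trivial Picard group, and it has no proper subvarieties of
positive dimension by \cite{V2}. The Levi-Civita connection of a Ricci-flat
K\"ahler metric is Hermitian-Einstein, and its holonomy $Sp(m)$ is transitive
on $\PP^{2m-1}$. Apply Lemma \ref{lem:star} and Theorem \ref{thm:main}.
\end{proof}

\section{The converse in rank two}\label{sec:converse}

In this section $M$ is as in Theorem \ref{thm:converse}, $E$ has rank two,
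$X=\PE$ and $N=n+1$. We fix a K\"ahler class $L=\xi+\alpha$. By
\eqref{eq:push}, $\alpha$ is K\"ahler. Under either hypothesis on $M$, the
first Chern class of every line bundle is a real multiple of $\alpha$. We shall
use the deformation to the normal cone, following Ross and Thomas \cite{RT}.
The point is that the sign of its invariant can be found without expanding in
an adiabatic parameter.

\subsection{The invariant of a subsheaf}

Let $S\subset E$ be a saturated subsheaf of rank one. It is a line bundle, and
the corresponding section of $E\otimes S^{-1}$ vanishes on a subspace
$W\subset M$ which is empty or of codimension two. The lines containing this
section form a reduced and irreducible divisor $C\subset X$. With
$D=2c_1(S)-c_1(E)$ we have
\begin{equation}\label{eq:C}
C=\xi-\tfrac12D,\qquad C^2=-C\cdot D-[W].
\end{equation}
Assume that $\alpha_1=\alpha+\frac12D$ is a positive multiple of $\alpha$. Then
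$L=C+\alpha_1$, and
\[
P_t=L-tC=(1-t)L+t\alpha_1
\]
is K\"ahler for $0\leq t<1$. Since $K_M$ is nef, $2\alpha+K_M=\eta\alpha_1$
with $\eta>0$. Thus $K_X=-2C+(\eta-2)\alpha_1$.

Let $\mathcal X$ be the blow-up of $X\times\PP^1$ along $C\times\{0\}$, with
exceptional divisor $B$. It is normal because $C$ is reduced. For $0<c<1$ the
class $\mathcal L_c=L-cB$ is relatively K\"ahler. Up to the common factor
$L^N$, the Donaldson-Futaki invariant and the $J$-norm of this test
configuration are
\begin{align*}
\DF(c)&=(K_X+B)\cdot\mathcal L_c^N+\frac{\oS}{N+1}\mathcal L_c^{N+1}
=\int_0^c\big(N(K_X+C)\cdot P_t^n+\oS\,P_t^N\big)\,dt,\\
J(c)&=-\frac{\mathcal L_c^{N+1}}{N+1}=\int_0^c(L^N-P_t^N)\,dt ,
\end{align*}
where $\oS=\oS(X,L)$. To obtain the integrals, differentiate in $c$, and use
that the central fibre is $X+B$ and that $\mathcal L_c|_X=P_c$. We also use
these integrals at $c=1$. Put
\[
\ell(t)=C\cdot P_t^n,\qquad U=\int_0^1\ell\,dt,\qquad
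\bar t=\frac1U\int_0^1t\,\ell\,dt .
\]

\begin{lemma}\label{lem:DF}
We have
\begin{equation}\label{eq:DF}
\frac{\DF(1)}{N}=-(2\bar t-1)\,U-\eta\big((1-\bar t)\,U-\bar t\,\ell(0)\big).
\end{equation}
If the slope of $S$ is at least that of $E$, then $\DF(1)\leq0$.
\end{lemma}

\begin{proof}
Since $P_1^N=0$ and $\alpha_1=P_t-(1-t)C$,
\[
P_t^N=N\int_t^1\ell,\qquad
\alpha_1\cdot P_t^n=N\int_t^1\ell-(1-t)\ell(t).
\]
Consequently $\int_0^1P_t^N\,dt=N\bar tU$, and
\begin{align*}
\int_0^1(K_X+C)\cdot P_t^n\,dt&=-U+(\eta-2)\big(N\bar t-(1-\bar t)\big)U,\\
\oS\,U&=2\ell(0)-(\eta-2)\big(NU-\ell(0)\big).
\end{align*}
Adding $\bar t$ times the second line to the first gives \eqref{eq:DF}.

If the slope of $S$ is at least that of $E$, then $D$ is a non-negative
multiple of $\alpha$, and our assumption on $\alpha_1$ holds. By \eqref{eq:C},
\[
\ell'(t)=n\,(C\cdot D+[W])\cdot P_t^{n-1}\geq0 .
\]
Hence $\bar t\geq\frac12$. By the Khovanskii-Teissier inequalities on a
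resolution of $C$, the positive function $\ell$ is log-concave. So
$(1-t)\ell'/\ell$ is non-increasing, being a product of two non-negative
non-increasing functions. Chebyshev's inequality for the measure $\ell\,dt$ and
an integration by parts now give
\[
0\geq\int_0^1(t-\bar t)(1-t)\,\ell'(t)\,dt=\bar t\,\ell(0)-(1-\bar t)\,U .
\]
Both terms on the right of \eqref{eq:DF} are therefore non-positive.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
By the theorems of Aubin and Yau, every K\"ahler class on $M$ contains a
K\"ahler-Einstein metric. Assume 3. If $E$ is stable, then 2 is Hong's theorem
\cite{Ho}. If $E$ is a sum of line bundles of different slopes, it is
Br\"onnle's theorem \cite{Br}. If the slopes agree, so do the real first Chern
classes. Then $E$ is projectively flat and $\PE$ carries local product metrics.
Thus 3 implies 2, and clearly 2 implies 1.

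Assume 1, and suppose that $E$ is neither stable nor decomposable. The
holomorphic vector fields on $X$ are the trace-free endomorphisms of $E$. These
are nilpotent, since $E$ is indecomposable, so no non-zero one is a Killing
field. Hence the extremal metric is cscK, and by the Matsushima-Lichnerowicz
theorem $X$ has no non-zero holomorphic vector fields. The K-energy is then
coercive \cite{BDL}, and this implies uniform K-stability \cite{DR,SD}. So
there is $\delta>0$ with $\DF(c)\geq\delta J(c)$ for all $0<c<1$. Letting
$c\to1$ gives $\DF(1)>0$. For a subsheaf $S$ violating stability, this
contradicts Lemma \ref{lem:DF}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:K3}]
A polystable $E$ is trivial or stable. In the first case we use product
metrics. In the second, the holonomy is transitive as in the proof of Theorem
\ref{thm:K3}, and Lemma \ref{lem:star} and Theorem \ref{thm:main} apply. The
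last statement follows from Theorem \ref{thm:converse}.
\end{proof}

\begin{remark}\label{rem:example}
Condition \eqref{star} in Theorem \ref{thm:main} cannot be replaced by
stability. Let $M$ be a K3 surface whose Picard group is generated by an ample
class $A$. For $m\gg0$, let $W$ be the transverse intersection of two members
of $|mA|$. An element of $|A|$ contains at most $mA^2$ of its $m^2A^2$ points.
So the Serre construction gives a vector bundle
\[
0\to\cO\to E\to\mathcal I_W\otimes A\to0,
\]
which is stable since $H^0(E\otimes A^{-1})=0$.

Take $S=\cO$ and $\alpha=kA$. The surface $C$ is the blow-up of $M$ along $W$,
and $L|_C$ is $(k+\frac12)A$ minus the exceptional divisor. It follows that
$L=C+(k-\frac12)A$ is K\"ahler for $k\geq m$. We have
\[
\ell(t)=\big((k+\tfrac12-t)^2-(1-t)^2m^2\big)A^2,\qquad \eta=2+O(k^{-1}).
\]
For $k=m^{3/2}$, formula \eqref{eq:DF} gives
$\DF(1)/3=-\frac12m^2A^2+o(m^2)<0$. As $\PE$ has no holomorphic vector fields,
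this K\"ahler class contains no extremal metric. By Theorem \ref{thm:K3}, the
corresponding class on a very general twistor deformation does contain a
cscK-metric.
\end{remark}

\end{document}
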